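# Deterministic Brownian Motion at Finite Resolution: The Entropy Threshold for Telling Chaos from Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A damped particle kicked at intervals $\tau$ by a chaotic map converges in distribution to an Ornstein-Uhlenbeck process as $\tau\to0$. We show that the convergence holds in total variation for measurements of exponentially fine precision, and we find the exact exponent. If digits are recorded more slowly than the map produces entropy, then $N$ samples are within $C\sqrt{N\tau}$ of $N$ Ornstein-Uhlenbeck samples. If they are recorded faster, a bounded number of samples separates the two processes. The results hold for smooth expanding maps under a nondegeneracy condition, and apply to the hat, Chebyshev and continued fraction maps.

## 1 Introduction

A record of Brownian motion is a finite list of numbers, each with finitely many digits. Gaspard et al. (1998) analysed such a record and interpreted it as evidence of microscopic chaos. Dettmann et al. (1999) obtained similar data from a model without chaos, and Cencini et al. (2000) argued that "chaos" and "noise" can be distinguished only relative to a range of resolutions. In this paper we determine that range for the model of Beck and Roepstorff (1987),

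$$\frac{dx}{dt}=v,\qquad \frac{dv}{dt}=-\gamma v+\sqrt\tau\sum_{j\ge0}h(\xi_j)\,\delta(t-j\tau),\qquad \xi_{j+1}=T(\xi_j).\tag{1.1}$$

Mackey and Tyran-Kamińska (2004, Theorems 9 and 10) proved that the finite dimensional distributions of $v$ and $x$ converge weakly to those of the Ornstein-Uhlenbeck velocity and position. They concluded that experimental noise might have a deterministic origin. Weak convergence of paths is now known for nonlinear equations and much wider classes of dynamics (Kelly and Melbourne, 2017; Chevyrev et al., 2022). Antoniou and Melbourne (2019) and Liu and Wang (2024) obtained rates. These rates are powers of $\tau$ in the Prokhorov and Wasserstein metrics, so they control only the first $O(\log(1/\tau))$ digits of a sample.

Local limit theorems and Edgeworth expansions see finer structure (De Simoi and Liverani, 2018; Dolgopyat and Hafouta, 2024; Castorrini and Fernando, 2026). For sums of $n$ terms along periodic orbits, Petkov and Stoyanov (2012) obtained asymptotics in individual windows of length $e^{-\delta n}$, where $\delta$ is a small constant supplied by the estimates of Dolgopyat (1998). The work closest to ours in method is that of Tsujii (2008) and Faure (2011). They found square-root cancellation in oscillatory transfer operators, at a rate given by the minimal expansion, under transversality conditions on all branches. We know of no earlier limit theorem that reaches the scale set by the entropy.

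Our main result, Theorem 2, is easiest to describe for the hat map $T(y)=1-2|y|$ with $h(y)=y$. Measure the velocity at a fixed spacing $\Delta=n\tau$, and keep $\alpha n$ binary digits of each of $N$ samples.

- If $\alpha<1$, the record is within $C\sqrt{N/n}$ in total variation of the Ornstein-Uhlenbeck record. Thus no test can tell them apart when $N=o(n)$.
- If $\alpha>1$, a number of samples depending only on $\alpha$ tells them apart with probability tending to one.
- For every $\alpha>0$, they can be told apart when $N/n\to\infty$.

For a general map, one bit per kick is replaced by the Kolmogorov-Sinai entropy.

Section 2 introduces the maps and proves a local limit theorem down to the entropy scale. Section 3 applies it to a class of linear equations containing (1.1). Section 4 proves the threshold theorem and computes the entropy of the record at every exponential resolution. Section 5 discusses what remains open, and the Appendix contains two general inequalities.

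## 2 Semi-dynamical systems

### 2.1 Transfer operators and slopes

Let $Y$ be a compact interval. Let $T:Y\to Y$ have finitely or countably many, and at least two, $C^\infty$ inverse branches $g_i:Y\to Y$. We assume that their derivatives do not vanish, and that their images have disjoint interiors and cover $Y$ up to a null set.

For a word $w=w_1\dots w_m$ put $g_w=g_{w_m}\circ\dots\circ g_{w_1}$ and $r_w=\sup|g_w'|$. We write $w|j$ for the first $j$ letters of $w$, $\Omega$ for the set of infinite words, and $[w]\subset\Omega$ for a cylinder. Positive constants are denoted by $C$ and $c$.

**(A1)** There is $\vartheta<1$ with $r_w\le C\vartheta^{|w|}$, and $\sum_i r_i|\log r_i|<\infty$. For each $k\ge1$, the $k$th derivatives of $\log|g_i'|$ are bounded uniformly in $i$.

The following consequences are classical (see Aaronson and Denker, 2001; Avila et al., 2006). The map $T$ is exact with respect to an invariant probability $\nu$ with a positive $C^1$ density $\varrho$. Its entropy is
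$$\chi=\int\log|T'|\,d\nu\in(0,\infty).$$
The transfer operator $\mathcal P$ of $(T,\nu)$ is given by
$$\mathcal P^mu=\sum_{|w|=m}p_w\,u\circ g_w,\qquad p_w=|g_w'|\,\frac{\varrho\circ g_w}{\varrho}.$$
Both $p_w$ and $|g_w'|$ lie between $cr_w$ and $Cr_w$, and $|p_w'|\le Cp_w$. In particular $\sum_{|w|=m}r_w\le C$. After increasing $\vartheta<1$,
$$\Big\|\mathcal P^mu-\int u\,d\nu\Big\|_{C^1}\le C\vartheta^m\|u\|_{C^1}.\tag{2.1}$$

Throughout, $\xi_0$ has law $\nu$ and $\xi_j=T^j\xi_0$, so that $E(u(\xi_0)\mid\xi_m=y)=\mathcal P^mu(y)$. The norm of $L^2(\nu)$ is $\|\cdot\|_2$.

**(A2)** The real function $h$ satisfies $\int h\,d\nu=0$. The functions $h_i=h\circ g_i$ extend smoothly to $Y$, and $\sup_i\|h_i\|_{C^k}<\infty$ for each $k$.

The *slope* of a finite or infinite word is the derivative of the sum of $h$ along the corresponding backward orbit:
$$D_w=\sum_{j=1}^{|w|}\big(h_{w_j}\circ g_{w|j-1}\big)'.$$
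Induction on $k$ in (A1) gives $|g_w^{(k)}|\le C_kr_w$ for $k\ge1$. Hence the slopes are uniformly bounded in each $C^k$, and
$$\|D_\omega-D_{\omega|m}\|_{C^k}\le C_k\,r_{\omega|m},\qquad\omega\in\Omega.\tag{2.2}$$
Our nondegeneracy condition is the following.

**(A3)** For every $\omega\in\Omega$ and every interior point $y$ of $Y$, there are at most countably many $\omega'\in\Omega$ for which $D_{\omega'}-D_\omega$ vanishes to infinite order at $y$.

When the slopes are analytic, (A3) says only that $\omega\mapsto D_\omega$ is countable-to-one. It implies that
$$\sigma^2=\int h^2d\nu+2\sum_{j\ge1}\int h\cdot h\circ T^j\,d\nu$$
is positive. Indeed, $u=\sum_{j\ge1}\mathcal P^jh$ is $C^1$ and $\sigma=\|h+u-u\circ T\|_2$. So $\sigma=0$ would give $D_\omega=u'$ for every $\omega$.

**Example 1.** For the hat map on $[-1,1]$ and $h(y)=y$, the branches are $g_\pm(y)=\pm(1-y)/2$. The slopes are the constants $\sum_{j\geq1}(-1)^j\omega_1\cdots\omega_j2^{-j}$, and each value comes from at most two words. Thus (A1)-(A3) hold, and $\chi=\log2$.

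**Example 2.** Let $T$ be a real analytic, orientation preserving, expanding circle map, cut at a fixed point. Let $h$ be real analytic on the circle with mean zero. Gao and Shen (2022, Theorem 1.1) proved that either $h$ is analytically cohomologous to a constant, or the analytic functions $D_\omega$ are pairwise distinct. So here (A3) is equivalent to $\sigma>0$.

The Chebyshev map of degree $k\ge2$ is the image of $s\mapsto ks\bmod1$ under $y=\cos2\pi s$. Our results therefore apply to its kicks, with $\chi=\log k$, for every centred $h$ analytic on $[-1,1]$ with $\sigma>0$.

**Example 3.** For the continued fraction map, $g_i(y)=1/(i+y)$. With $h(y)=y-\int y\,d\nu$ we have
$$D_\omega(y)=\sum_{j\ge1}(-1)^j(\alpha_j+\beta_jy)^{-2},$$
where $\alpha_j/\beta_j=[\omega_1;\omega_2,\dots,\omega_j]$ in lowest terms. The poles of this function are distinct and accumulate only at $-[\omega_1;\omega_2,\dots]$. Hence $D_\omega$ determines $\omega$. Thus (A1)-(A3) hold, and $\chi=\pi^2/(6\log2)$.

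Conditions (A1)-(A3) are assumed from now on.

### 2.2 Ergodic properties of slopes

Define a probability $\hat\nu(dy,d\omega)=\nu(dy)P_y(d\omega)$ on $Y\times\Omega$ by $P_y[w]=p_w(y)$. The map
$$\Theta(y,\omega)=(g_{\omega_1}(y),\omega_2\omega_3\dots)$$
is the inverse of the natural extension of $T$. It preserves $\hat\nu$ and is ergodic, so Birkhoff's theorem gives
$$m^{-1}\log r_{\omega|m}\to-\chi\qquad\hat\nu\text{-a.e.}\tag{2.3}$$
Put $\pi(y,\omega)=(y,D_\omega(y))$. The chain rule gives
$$D_\omega(y)=D_{\omega|j}(y)+g_{\omega|j}'(y)\,D_{\omega_{j+1}\omega_{j+2}\dots}(g_{\omega|j}(y)).\tag{2.4}$$

The next result says that a single value of the slope determines the past. For $T(s)=ks\bmod1$ and analytic $h$, it is essentially the area preserving case of the dimension theorem of Ren (2024). We give a direct proof, which begins with a standard identity from the theory of Ledrappier and Young (1985).

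**Proposition 1.** *Outside a $\hat\nu$-null set, $\omega_1$ is a Borel function of $\pi(y,\omega)$.*

**Proof.** Let $\mu_\pi$ be the conditional law of $\omega$ given $\pi$, and put $F(y,\omega)=\mu_\pi[\omega_1]$. By (2.4), $(\pi,\omega_1)$ and $\pi\circ\Theta$ determine each other almost everywhere. Since $\Theta$ preserves $\hat\nu$, it follows that
$$\mu_\pi[\omega|m]=\prod_{j<m}F\circ\Theta^j.$$
We must show that $F=1$ almost everywhere. Suppose not. By ergodicity the product tends to zero, so $\mu_\pi$ almost surely has no atoms.

Given $(y,\omega)$, draw $\omega'$ from $\mu_\pi$. The function $G=D_{\omega'}-D_\omega$ vanishes at $y$, and by (A3) it almost surely vanishes to finite order. Hence there are $k\ge0$ and $s>0$ for which the event
$$\mathcal E=\{G^{(k)}(y)=0,\ |G^{(k+1)}(y)|\ge2s\}$$
has positive probability. Let $m$ be large. If $\mathcal E$ occurs and $\omega'|m=w$, then by (2.2) the point $(y,\omega)$ belongs to
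$$\mathcal E_w=\big\{|(D_w-D_\omega)^{(k)}(y)|\le C_kr_w,\ |(D_w-D_\omega)^{(k+1)}(y)|\ge s\big\}.$$

Fix $w$ and $\omega$. The $C^{k+2}$ bound lets us cut $Y$ into a bounded number of intervals on which $(D_w-D_\omega)^{(k+1)}$ varies by at most $s/2$. On each interval that meets the $\omega$-section of $\mathcal E_w$, this derivative has modulus at least $s/2$. The section therefore has length at most $Cr_w$. Since $P_y\le CP_{y_0}$ for any fixed $y_0$, we get $\hat\nu(\mathcal E_w)\le Cr_w$.

Consequently, for every $\beta>0$,
$$\Pr\big(\mathcal E\cap\{\mu_\pi[\omega'|m]\le\beta\}\big)\le\beta\sum_{|w|=m}\hat\nu(\mathcal E_w)\le C\beta.$$
As $\mu_\pi$ has no atoms, the left side tends to $\Pr(\mathcal E)$ when $m\to\infty$. Letting $\beta\to0$ gives a contradiction. ∎

We use this result through the following count of finite words.

**Proposition 2.** *Let $\delta>0$. For every sufficiently large $m$ there are a finite set $\mathcal W$ of words of length $m$, smooth functions $\psi_w:Y\to[0,1]$ for $w\in\mathcal W$, and a finite partition of $Y$ into intervals $J$ of length at most $e^{-\chi m}$, with midpoints $y_J$, such that:*

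*(i) $|\log r_w+\chi m|\le\delta m$ for $w\in\mathcal W$;*

*(ii) $\sum_w\int p_w\psi_w\,d\nu\ge1-\delta$;*

*(iii) for each $J$, a closed interval of length $e^{-\chi m}$ contains $D_w(y_J)$ for at most $2e^{\delta m}$ of the words with $\psi_w\not\equiv0$ on $J$.*

**Proof.** Let $\eta=\lfloor e^{\chi m}D_{\omega|m}(y)\rfloor$, and let $H$ denote Shannon entropy. We first show that
$$H(\omega_1,\dots,\omega_m\mid y,\eta)=o(m).\tag{2.5}$$
Fix $\beta>0$ and let $j\le(1-\beta)m$. By (2.2) and (2.4), the data $(y,\eta,\omega|j)$ determine $\pi\circ\Theta^j$ up to an error
$$C(e^{-\chi m}+r_{\omega|m})/r_{\omega|j}.$$
By (2.3), this error tends to zero in probability, uniformly in $j$.

By Proposition 1 and inner regularity, there are finitely many disjoint compact sets of values of $\pi$, of total probability arbitrarily close to one, on each of which the first letter is almost surely constant. These sets are at positive distances from each other. Hence $\omega_{j+1}$ can be guessed from the data with error probability $o(1)$, uniformly in $j$.

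The letter $\omega_{j+1}$ has the law of $\omega_1$, whose entropy is finite by (A1). Fano's inequality, applied after merging all but finitely many letters, shows that its conditional entropy given the data is $o(1)$. The chain rule now bounds the left side of (2.5) by $o(m)+\beta mH(\omega_1)$. This proves (2.5).

Let $\mathcal W$ consist of the words satisfying (i). It is finite because $\sum_{|w|=m} r_w\le C$. Let $G_w$ be the set of $y$ at which $w$ has conditional probability at least $e^{-\delta m}$, given $y$ and $\eta=\lfloor e^{\chi m}D_w(y)\rfloor$. By (2.3), (2.5) and Markov's inequality,
$$\sum_{w\in\mathcal W}\int_{G_w}p_w\,d\nu\to1.$$
For large $m$, choose compact sets $K_w\subset G_w$ for which the corresponding sum is at least $1-\delta$.

For each $y$, at most $e^{\delta m}$ words with $y\in K_w$ share a value of $\eta$. Thus at most $2e^{\delta m}$ of them have slopes $D_w(y)$ in a given closed interval of length $e^{-\chi m}$. By compactness and the finiteness of $\mathcal W$, this remains true when each $K_w$ is replaced by its $s$-neighbourhood, for some $s>0$. Take $\psi_w$ equal to one on $K_w$ and supported in its $s/2$-neighbourhood, and take the intervals $J$ shorter than $\min(s/2,e^{-\chi m})$. ∎

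### 2.3 Characteristic functions of weighted sums

Fix a Lipschitz function $f:[0,1]\to\mathbb R^d$ such that $\zeta\cdot f\ne0$ almost everywhere for each $\zeta\ne0$. Fix also a constant $C_0$. We study the sums
$$S=\sum_{j=0}^{n-1}f_j\,h\circ T^j,\qquad|f_j-f(j/n)|\le C_0/n.\tag{2.6}$$
All estimates are for large $n$ and are uniform over such weights. Put
$$M=1+\sup|f|,\qquad\Sigma=\sigma^2\int_0^1f(s)f(s)^{\mathsf T}ds.$$
The matrix $\Sigma$ is positive definite.

By compactness of the unit sphere, $\sup_{|\zeta|=1}\operatorname{Leb}\{|\zeta\cdot f|\le2s\}\to0$ as $s\to0$. Hence for each $\delta>0$ there is $s>0$ such that, for every fixed $m$, all large $n$, all $\zeta\ne0$ and $K=\lfloor n/m\rfloor$,
$$\#\{0\le k<K:|\zeta\cdot f_{km}|<s|\zeta|\}\le\delta K.\tag{2.7}$$

We begin with large frequencies. As in Tsujii (2008) and Faure (2011), branches with different slopes are almost orthogonal. We use this only on the typical branches selected by Proposition 2.

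Given $\delta$ and $m$ as in that proposition, define $\psi:Y\to[0,1]$ almost everywhere by $\psi\circ g_w=\psi_w$, where $\psi_w=0$ for $w\notin\mathcal W$. Put $\psi^1=\psi$ and $\psi^0=1-\psi$. For real $t_0,\dots,t_{m-1}$, $\alpha\in\{0,1\}$ and $u\in C^1(Y)$, let
$$L^\alpha u=\mathcal P^m\big(\psi^\alpha e^{i\sum_jt_jh\circ T^j}u\big),\qquad\|u\|_{(R)}=\|u\|_2+R^{-1}\|u'\|_2.$$

**Lemma 1.** *Let $5\delta<\chi$. Suppose that $R$ is sufficiently large, depending on $m$ and $\delta$, and that $\max_j|t_j|\le R$. Then $\|L^\alpha u\|_{(R)}\le C\|u\|_{(R)}$. If also $|t_0|\ge e^{-\delta m}R$ and $\max_j|t_j-t_0|\le e^{-\chi m}R$, then*
$$\|L^1u\|_{(R)}^2\le Ce^{-(\chi-5\delta)m}\|u\|_{(R)}^2.$$
*The constant $C$ does not depend on $m$ or $\delta$.*

**Proof.** Write $C_m$ for constants that may depend on $m$ and $\delta$. The phases $\Phi_w=\sum_jt_jh\circ T^j\circ g_w$ satisfy $|\Phi_w'|+|\Phi_w''|\le CR$. Therefore
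$$|L^\alpha u|\le\mathcal P^m|u|,\qquad|(L^\alpha u)'|\le(C_m+CR)\mathcal P^m|u|+C\mathcal P^m|u'|.$$
Since $\mathcal P$ contracts $L^2(\nu)$, the first assertion follows.

For the second, put $\Lambda=e^{-\chi m}R$. Take $R$ so large that $\Lambda\ge C_m$ and $\Lambda|J|\ge1$ for all $J$. Consider
$$V=\sum_{w\in\mathcal W}e^{i\Phi_w}b_w\,u\circ g_w,\qquad b_w=p_w\psi_w\quad\text{or}\quad b_w=ip_w\psi_w\Phi_w'/R.$$
In either case $|b_w|\le Cp_w$ and $|b_w'|\le C_mp_w$.

Fix $J$, discard the terms with $\psi_w\equiv0$ on $J$, and put $\lambda_w=t_0D_w(y_J)$. Then $|\Phi_w'-\lambda_w|\le C\Lambda$ on $J$. By Proposition 2(iii), an interval of length $\Lambda$ contains at most $4e^{2\delta m}$ of the $\lambda_w$. By Proposition 2(i), the functions $a_w=e^{i(\Phi_w-\lambda_wy)}b_w\,u\circ g_w$ satisfy
$$|a_w|+\Lambda^{-1}|a_w'|\le Ce^{\delta m}p_w\,(|u|+R^{-1}|u'|)\circ g_w\quad\text{on }J.$$
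Apply Lemma 2 of the Appendix and sum over $J$. Since $p_w\le Ce^{-(\chi-\delta)m}$ on $\mathcal W$,
$$\|V\|_2^2\le Ce^{4\delta m}e^{-(\chi-\delta)m}\int\mathcal P^m\big[(|u|+R^{-1}|u'|)^2\big]d\nu\le Ce^{-(\chi-5\delta)m}\|u\|_{(R)}^2.$$

This bounds $L^1u$ and the part of $R^{-1}(L^1u)'$ in which the phase is differentiated. The remaining part is at most
$$C_mR^{-1}\mathcal P^m|u|+e^{-(\chi-\delta)m}R^{-1}\mathcal P^m|u'|,$$
which satisfies the same bound. ∎

**Proposition 3.** *For every $\beta>0$ there are $R_0$, $C$ and functions $W_n:Y\to[0,1]$ such that*
$$\int(1-W_n)\,d\nu\le\frac Cn,\qquad\sup_{|\zeta|\ge R_0}\big\|\mathcal P^n(W_ne^{i\zeta\cdot S})\big\|_2^2\le Ce^{-(\chi-\beta)n}.$$

**Proof.** Take $\delta$ small, $s$ as in (2.7), and $m$ large with $Me^{-\delta m}\le s$. Define
$$W_n=\sum_\alpha\prod_{k<K}\psi^{\alpha_k}\circ T^{km},$$
where the sum is over those $\alpha\in\{0,1\}^K$ with at most $2\delta K$ zeros.

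Given $\xi_0$, toss $K$ independent coins with success probabilities $\psi(\xi_{km})$. Then $\int(1-W_n)\,d\nu$ is the probability of more than $2\delta K$ failures. The number of failures has mean at most $\delta K$. Its variance is at most $C_mK$, by (2.1) applied to $\mathcal P^m\psi\in C^1$. Chebyshev's inequality gives the first bound.

The function $\mathcal P^n(W_ne^{i\zeta\cdot S})$ is a sum of at most $2^K$ terms. Each is obtained by applying $L^{\alpha_0},\dots,L^{\alpha_{K-1}}$ successively to $1$, with frequencies $t_j=\zeta\cdot f_{km+j}$ in block $k$, and then applying an $L^2$ contraction for the last $n-Km$ steps.

Take $R=M|\zeta|$. Within a block, $|t_j-t_0|\le Cm|\zeta|/n\le e^{-\chi m}R$ for large $n$. By (2.7), the second estimate of Lemma 1 applies to at least $(1-3\delta)K$ factors of every term. Thus, for $|\zeta|\ge R_0(m,\delta)$,
$$\big\|\mathcal P^n(W_ne^{i\zeta\cdot S})\big\|_2^2\le C^Ke^{-(\chi-5\delta)(1-3\delta)mK},$$
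with $C$ independent of $m$. Choose first $\delta$ small in terms of $\beta$, and then $m$ so large that $C^{1/m}\le e^\delta$. ∎

Bounded frequencies are treated by the Nagaev-Guivarc'h method (see Hennion and Hervé, 2001), adapted to slowly varying weights. The operators $\mathcal P_tu=\mathcal P(e^{ith}u)$ act on $C^1$ and depend holomorphically on $t\in\mathbb C$. For real $|t_j|\le R$, differentiation gives
$$\|\mathcal P_{t_m}\cdots\mathcal P_{t_1}u\|_{C^1}\le C\vartheta^m\|u\|_{C^1}+C(1+R)\|u\|_\infty.\tag{2.8}$$

**Proposition 4.** *For fixed $0<r<R$,*
$$\sup_{r\le|\zeta|\le R}\|\mathcal P^n(e^{i\zeta\cdot S})\|_\infty\le Ce^{-cn}.$$

**Proof.** Let $t\ne0$ be real. By (2.8) and the Ionescu Tulcea-Marinescu theorem, $\mathcal P_t$ has spectral radius less than one unless $\mathcal P_tu=\lambda u$ for some $|\lambda|=1$ and $0\ne u\in C^1$.

In that case $|u|\le\mathcal P|u|$, so $|u|$ is constant. Equality in the triangle inequality then gives $e^{ith_k}u\circ g_k=\lambda u$ for every branch $k$. Iterating and taking logarithmic derivatives gives $itD_\omega=u'/u$ for every $\omega$, contrary to (A3).

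Take $s$ from (2.7) with $\delta=1/2$. By (2.8), all products with frequencies bounded by $MR$ have norm at most some $C_1\ge1$. By compactness there is $m$ such that $\|\mathcal P_t^m\|\le1/(4C_1)$ for $sr\le|t|\le MR$.

For large $n$, continuity and (2.7) show that at least $K/2$ of the blocks of length $m$ in $\mathcal P_{\zeta\cdot f_{n-1}}\cdots\mathcal P_{\zeta\cdot f_0}$ have norm at most $1/(2C_1)$. Each intervening product has norm at most $C_1$. The whole product therefore has norm at most $C_12^{-K/2}$. ∎

Put $\kappa_3=\lim_n n^{-1}E\big(\sum_{j<n}h(\xi_j)\big)^3$. The next proof also shows that this limit exists.

**Proposition 5.** *There is $r>0$ such that, for $\theta\in\mathbb C^d$ with $|\operatorname{Re}\theta|\le3r\sqrt n$ and $|\operatorname{Im}\theta|\le1$,*
$$\mathcal P^n\big(e^{i\theta\cdot S/\sqrt n}\big)(y)=e^{-\theta\cdot\Sigma\theta/2}\Big(1+\frac{i\,\Pi_y(\theta)}{\sqrt n}\Big)+O\big(n^{-1}e^{-c|\theta|^2}\big)\tag{2.9}$$
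*uniformly in $y$. Here $\Pi_y$ is a real odd polynomial of degree at most three, with coefficients bounded uniformly in $y$ and $n$. For fixed real $\theta$,*
$$\int\Pi_y(\theta)\,\nu(dy)=-\frac{\kappa_3}6\int_0^1(\theta\cdot f(s))^3ds+O(1/n).\tag{2.10}$$

**Proof.** By (2.1), $C^1$ has an equivalent norm $\|\cdot\|_*\ge\|\cdot\|_\infty$ in which $\mathcal P$ strictly contracts functions of mean zero. Let
$$\mathcal U=\Big\{u:\int u\,d\nu=1,\ \|u-1\|_*\le\tfrac12\Big\}.$$
For small complex $t$ and $u\in\mathcal U$ we have $\mathcal P_tu=\lambda u_1$, where $\lambda=\int\mathcal P_tu\,d\nu$ satisfies $|\lambda-1|\le1/2$ and $u_1\in\mathcal U$.

Thus, on a fixed complex ball, $\mathcal P^n(e^{i\zeta\cdot S})(y)$ is a product of $n+1$ holomorphic functions of $\zeta$ with values within $1/2$ of one. It has a holomorphic logarithm bounded by $n+1$. By Cauchy's estimates, on a smaller ball this logarithm equals
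$$i\,m_y\cdot\zeta-\tfrac12\zeta\cdot V_y\zeta-\tfrac i6\kappa_y(\zeta)+O(n|\zeta|^4).$$
Here $m_y$, $V_y$ and the cubic form $\kappa_y$ are the first three cumulants of $S$ given $\xi_n=y$, and the coefficients of $\kappa_y$ are $O(n)$.

For $j\le k<n$, estimate (2.1) gives $\mathcal P^{n-j}h=O(\vartheta^{n-j})$ and
$$E\big(h(\xi_j)h(\xi_k)\mid\xi_n=y\big)=\mathcal P^{n-k}(h\,\mathcal P^{k-j}h)(y)=E\,h(\xi_j)h(\xi_k)+O(\vartheta^{n-j}).$$
The correlations decay exponentially and $f$ is Lipschitz, so summation gives $m_y=O(1)$ and $V_y=n\Sigma+O(1)$.

Put $\Pi_y(\theta)=m_y\cdot\theta-\kappa_y(\theta)/(6n)$. At $\zeta=\theta/\sqrt n$ the logarithm is $-\theta\cdot\Sigma\theta/2+u$, where
$$u=in^{-1/2}\Pi_y(\theta)+O\big((1+|\theta|)^4/n\big),\qquad|u|\le C+Cr|\theta|^2.$$
For small $r$, the inequality $|e^u-1-u|\le|u|^2e^{|u|}$ yields (2.9).

Finally, for $j\le k\le l$,
$$E\,h(\xi_j)h(\xi_k)h(\xi_l)=\int h\,\mathcal P^{l-k}(h\,\mathcal P^{k-j}h)\,d\nu=O(\vartheta^{l-j}).$$
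Hence $\kappa_3$ exists and $E(\theta\cdot S)^3=n\kappa_3\int_0^1(\theta\cdot f)^3+O(1)$. Since $\int m_y\,d\nu=0$, the estimates for $m_y$ and $V_y$ give $\int\kappa_y(\theta)\,d\nu=E(\theta\cdot S)^3+O(1)$. This proves (2.10). ∎

### 2.4 A local limit theorem at the entropy scale

Let $\varphi$ be the density of $N(0,\Sigma)$, and let $U$ be a standard Gaussian vector in $\mathbb R^d$ independent of $\xi_0$.

**Theorem 1.** *Let $0<b<\chi/d$, and let $q_y$ be the conditional density of $n^{-1/2}(S+e^{-bn}U)$ given $\xi_n=y$. There are real odd polynomials $Q_y$ of degree at most three, with coefficients bounded uniformly in $y$ and $n$, such that*
$$\int\big\|q_y-\varphi\,(1+n^{-1/2}Q_y)\big\|_{L^1(\mathbb R^d)}\,\nu(dy)\le\frac Cn.$$

**Proof.** Take $r$ from Proposition 5. Take $R_0$ and $W_n$ from Proposition 3 with $\beta=(\chi-db)/2$, and let $R=\max(R_0,2r)$. Choose an even Schwartz function $\Psi$ whose Fourier transform takes values in $[0,1]$, equals one for $|\zeta|\le1$, and vanishes for $|\zeta|\ge2$. Put $\Psi_s(x)=s^d\Psi(sx)$.

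Split the conditional density $\mu_y$ of $S+e^{-bn}U$ as
$$\mu_y=\mu_y*\Psi_r+\mu_y*(\Psi_R-\Psi_r)+(\mu_y-\mu_y*\Psi_R).\tag{2.11}$$

After rescaling by $\sqrt n$, the Fourier transform of the first term is the left side of (2.9) multiplied by
$$\hat\Psi\big(\theta/(r\sqrt n)\big)\exp\big(-e^{-2bn}|\theta|^2/(2n)\big).$$
By Proposition 5 and Cauchy's estimates, it differs from $e^{-\theta\cdot\Sigma\theta/2}(1+in^{-1/2}\Pi_y)$ by $O(1/n)$ in the Sobolev space $H^d(\mathbb R^d)$. The latter function is the transform of $\varphi(1+n^{-1/2}Q_y)$, with $Q_y$ as in the statement. Since $\|u\|_{L^1}\le C\|\hat u\|_{H^d}$, the first term has the required expansion.

In the third term of (2.11), replace $\mu_y$ by the sub-probability density $\mu_y^W$ obtained by weighting with $W_n(\xi_0)$. On average over $y$, this changes the term by $O(1/n)$ in $L^1$. Plancherel's theorem and Proposition 3 give
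$$\int\|\mu_y^W-\mu_y^W*\Psi_R\|_{L^2}^2\,\nu(dy)\le Ce^{-(\chi-\beta)n}\int\exp(-e^{-2bn}|\zeta|^2)\,d\zeta\le Ce^{-\beta n}.$$
By Proposition 4, the second term of (2.11) also has exponentially small $L^2$ norm.

Since $|S|\le Cn$, both of these functions have first absolute moments $O(n)$. Their $L^1$ norms outside the ball of radius $n^2$ are therefore $O(1/n)$. Inside that ball, their $L^1$ norms are at most $Cn^d$ times their $L^2$ norms. ∎

**Remark 1.** The conclusion fails for $b>\chi/d$. By (2.3), the conditional law of $S$ is typically concentrated on $e^{(\chi+o(1))n}$ points, whose $e^{-bn}$-neighbourhood then has exponentially small volume.

## 3 Analysis

We now return to the kicked particle. It is convenient to treat the linear system
$$\frac{dz_\tau}{dt}=Az_\tau+\sqrt\tau\,B\sum_{j\ge0}h(\xi_j)\,\delta(t-j\tau)\tag{3.1}$$
in $\mathbb R^d$, with right continuous solutions and a fixed value $z_0$ before the first kick. We compare it with the Ornstein-Uhlenbeck process
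$$dZ=AZ\,dt+\sigma B\,dw(t),\qquad Z(0)=z_0,\tag{3.2}$$
where $w(t)$ is a standard Wiener process. We assume the following.

**(B)** No eigenvalue of $A$ has positive real part, and $B,AB,\dots,A^{d-1}B$ span $\mathbb R^d$.

For $\gamma\ge0$, this covers the velocity in (1.1), with $d=1$, and the pair $(x,v)$, with $d=2$. It also allows a harmonic restoring force.

Fix a sampling interval $\Delta>0$. Put $n_0=0$, and for $l\ge1$ put $n_l=\lfloor l\Delta/\tau\rfloor+1$ and $z_l=z_\tau(l\Delta)$. Then
$$z_l=e^{A\Delta}z_{l-1}+I_l,\qquad I_l=\sqrt\tau\sum_{n_{l-1}\le j<n_l}e^{A(l\Delta-j\tau)}B\,h(\xi_j).\tag{3.3}$$
The $l$th sum has $n=n_l-n_{l-1}=\Delta/\tau+O(1)$ terms. It equals $n^{-1/2}S(\xi_{n_{l-1}})$, where $S$ has the form (2.6) with
$$f(s)=\sqrt\Delta\,e^{A\Delta(1-s)}B$$
and with $C_0$ independent of $l$ and $\tau$. By (B), the analytic function $\zeta\cdot f$ is not identically zero for $\zeta\ne0$, so Section 2 applies.

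The samples $Z(l\Delta)$ satisfy the same recursion, with the $I_l$ replaced by independent $N(0,\Sigma)$ vectors. For independent copies $U_l$ of $U$, put
$$\tilde I_l=I_l+n^{-1/2}e^{-bn}U_l.$$

**Proposition 6.** *If $0<b<\chi/d$, then for all small $\tau$ and all $N$ the law of $(\tilde I_1,\dots,\tilde I_N)$ is within $C\sqrt{N\tau}$ of $N(0,\Sigma)^{\otimes N}$ in total variation.*

**Proof.** The vectors $\tilde I_{l+1},\dots,\tilde I_N$ are functions of $\xi_{n_l}$ and $U_{l+1},\dots,U_N$. The conditional density of $\tilde I_l$ given these vectors is therefore the conditional expectation of $q_{\xi_{n_l}}$.

By Theorem 1 it has the form $\varphi(1+u_l)+e_l$, where $u_l$ is odd, $\int\varphi u_l^2\le C\tau$, and $E\|e_l\|_{L^1}\le C\tau$. Lemma 3 of the Appendix completes the proof. ∎

We need one more observation. On the cylinder $g_w(Y)$ with $|w|=n_N$, the samples are functions of $y=\xi_{n_N}$. We have $\|e^{At}\|\le C(1+t)^{d-1}$, and the derivative of $h(\xi_j)$ in $y$ is $O(\vartheta^{n_N-j})$. Hence
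$$|dz_l/dy|\le C,\qquad1\le l\le N,\tag{3.4}$$
uniformly in $w$, $N$ and $\tau\le1$.

## 4 Gaussian behaviour in the limit $\tau\to0$

The *records* of length $N$ and resolution $\epsilon$ are
$$\mathcal R_\tau=\big(\lfloor z_\tau(l\Delta)/\epsilon\rfloor\big)_{l=1}^N,\qquad\mathcal R=\big(\lfloor Z(l\Delta)/\epsilon\rfloor\big)_{l=1}^N,$$
where integer parts are taken coordinatewise. No noise is added, so $\mathcal R_\tau$ is a function of $\xi_0$ alone. The total variation distance between the records is
$$\mathsf D(\tau,\epsilon,N)=\sup_{\mathcal A}|\Pr(\mathcal R_\tau\in\mathcal A)-\Pr(\mathcal R\in\mathcal A)|.$$

**Theorem 2.** *Assume (A1)-(A3) and (B), and fix $\Delta>0$ and $a>0$.*

*(i) If $da<\chi\Delta$, then for all small $\tau$, all $N\ge1$ and all $\epsilon\in[e^{-a/\tau},1]$,*
$$\mathsf D(\tau,\epsilon,N)\le C\sqrt{N\tau}.$$

*(ii) If $da>\chi\Delta$, and $N$ is a fixed integer with $(d-1/N)a>\chi\Delta$, then $\mathsf D(\tau,\epsilon,N)\to1$ as $\tau\to0$, uniformly in $0<\epsilon\le e^{-a/\tau}$.*

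*(iii) Suppose that $\kappa_3\int_0^1(\theta\cdot f)^3\ne0$ for some $\theta\in\mathbb R^d$. Then for all small $\tau$, all $N\geq1$ and all $0<\epsilon\le\tau$,*
$$\mathsf D(\tau,\epsilon,N)\ge\max\Big(c\sqrt\tau,\ 1-\frac C{N\tau}\Big).$$

**Proof.** (i) We may assume that $N\tau\le1$. Choose $b$ with $a/\Delta<b<\chi/d$, and let $\tilde z_l$ solve (3.3) with $\tilde I_l$ in place of $I_l$. By Proposition 6, the law of $(\tilde z_l)_{l\le N}$ is within $C\sqrt{N\tau}$ of that of $(Z(l\Delta))_{l\le N}$. The same holds after rounding.

It remains to remove the auxiliary noise. Outside an event of probability $CN\tau$, we have $|U_l|\le\tau^{-1/2}$ for all $l\le N$. Then
$$\max_{l\le N}|\tilde z_l-z_l|\le s:=C\tau^{-d}e^{-b\Delta/\tau}.$$
The rounded values can now differ only if a coordinate of some $\tilde z_l$ is within $s$ of $\epsilon\mathbb Z$.

Each coordinate of $Z(l\Delta)$ is Gaussian with variance bounded below. It is therefore within $s$ of $\epsilon\mathbb Z$ with probability at most $Cs/\epsilon$. Hence the event just described has probability at most $C\sqrt{N\tau}+CNs/\epsilon$. Since $b\Delta>a$, we have $s/\epsilon\le\tau$ for small $\tau$, and (i) follows.

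(ii) Fix $\delta>0$. By (2.3), at most $Ce^{(\chi+\delta)n_N}$ cylinders of length $n_N$ carry probability $1-o(1)$. By (3.4), the record takes at most $C_N/\epsilon$ values on each of them.

The Ornstein-Uhlenbeck samples have a bounded joint density, so $\mathcal R$ takes any given value with probability at most $C_N\epsilon^{dN}$. We have thus found a set that contains $\mathcal R_\tau$ with probability $1-o(1)$ and contains $\mathcal R$ with probability at most
$$C_N\,\epsilon^{dN-1}e^{(\chi+\delta)N\Delta/\tau}.$$
This tends to zero if $\delta$ is small.

(iii) Let $F_l=\sin(\theta\cdot I_l)$. By (2.9) and (2.10),
$$EF_l=c_0\sqrt\tau+O(\tau)$$
uniformly in $l$, with $c_0\ne0$. The corresponding variables for (3.2) are independent with mean zero. In both models, the same function of the record recovers $F_l$ to within $C\epsilon\le C\tau$. Taking $l=1$ gives the first lower bound.

By (2.8), $E(F_l\mid\xi_{n_l}=y)$ is bounded in $C^1$. For $k>l$, the variable $F_k$ is a bounded function of $\xi_{n_{k-1}}$. So (2.1) gives
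$$|\operatorname{Cov}(F_l,F_k)|\le C\vartheta^{n_{k-1}-n_l}.$$
Thus $\sum_{l\le N}F_l$ has variance at most $CN$ in both models, while the two means differ by at least $cN\sqrt\tau$. The record recovers this sum to within $CN\tau$. Chebyshev's inequality gives the second lower bound. ∎

**Remark 2.** The proof of (i) also applies to fixed, unequally spaced times $0=t_0<t_1<\dots<t_N$, with $\Delta$ the smallest gap. One uses Theorem 1 with a different $f$ in each gap. For the present class of maps, (i) therefore contains the weak convergence proved by Mackey and Tyran-Kamińska (2004).

We can also say how much information the record contains on either side of the threshold. The next result gives the leading term of the finite-resolution entropy of Gaspard and Wang (1993). It has no upper restriction on $N$.

**Theorem 3.** *Assume (A1)-(A3) and (B). Let $\epsilon=e^{-a/\tau}$ with $a>0$, and let $N\to\infty$ in any manner as $\tau\to0$. Then*
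$$\frac\tau N\,H(\mathcal R_\tau)\to\min(da,\chi\Delta).$$

**Proof.** Given one rounded sample, the next sample lies in a ball of radius $C\tau^{-1/2}$. Hence $H(\mathcal R_\tau)\le Nd\log(C/(\epsilon\sqrt\tau))$, which gives the upper bound $da$.

By (3.4), the cylinder of length $n_N$ containing $\xi_0$, together with $\lfloor\xi_{n_N}/\epsilon\rfloor$, determines the record up to $C^N$ possibilities. Hence
$$H(\mathcal R_\tau)\le(\chi+o(1))n_N+\log(C/\epsilon)+CN,$$
which gives the upper bound $\chi\Delta$.

For the lower bound, fix $0<b<\min(a/\Delta,\chi/d)$ and $0<\delta<db$. Let $J_l$ be the cube of the grid of mesh $\epsilon'=e^{-b\Delta/\tau}$ that contains $I_l$. The record determines each $J_l$ up to boundedly many possibilities, and $J_{l+1},\dots,J_N$ are functions of $\xi_{n_l}$. Therefore
$$H(\mathcal R_\tau)\ge\sum_{l=1}^NH(J_l\mid\xi_{n_l})-CN.$$

Given $\xi_{n_l}$, at most $e^{(db-\delta)n}$ cubes have conditional probability greater than $e^{-(db-\delta)n}$. Their $\epsilon'$-neighbourhood has volume at most $Ce^{-\delta n}$. Since $|\tilde I_l-I_l|\le\epsilon'$ with probability tending to one, Theorem 1 shows that $J_l$ is one of these cubes with probability $o(1)$.

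Thus $H(J_l\mid\xi_{n_l})\ge(1-o(1))(db-\delta)\Delta/\tau$, uniformly in $l$. Now let $\delta\to0$ and let $b$ increase to its upper bound. ∎

**Example 4.** For the hat map with $h(y)=y$, we have $\mathcal Ph=0$, $\sigma^2=1/3$ and $\mathcal P(h^2)=(1-y)^2/4$. It follows that
$$\kappa_3=3\sum_{k\ge1}\int h\,\mathcal P^k(h^2)\,d\nu=-\frac12\sum_{k\ge1}4^{1-k}=-\frac23.$$
The velocity component of $f$ is positive, so all three parts of Theorem 2 apply to (1.1). The critical resolution is $2^{-\Delta/\tau}$ for the velocity and $2^{-\Delta/(2\tau)}$ for position and velocity together. Neither the rate $\sqrt\tau$ for fixed $N$ nor the range $N=o(1/\tau)$ can be improved in order.

**Example 5.** Condition (A3) cannot simply be omitted. Take the dyadic map on $[-1,1]$ and $h(y)=\operatorname{sign}y$. Then (A1) and (A2) hold, and so does the weak limit theorem. However, at each fixed time $v+\gamma x$ lies in a translate of $2\sqrt\tau\,\mathbb Z$. One sample of $(x,v)$ at resolution $\tau$ therefore separates the two models.

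## 5 Discussion

Theorem 2 gives a quantitative form to the suggestion that observed noise may be deterministic chaos. An observer records about $d\log(1/\epsilon)/\Delta$ units of information per unit time, and the map produces $\chi/\tau$. While the ratio of the first rate to the second stays below one by a fixed margin, no analysis of $o(1/\tau)$ samples reveals the deterministic origin of the motion. When the ratio exceeds one by a fixed margin, boundedly many samples reveal it. The critical ratio does not depend on the friction or on the admissible function $h$.

Our hypotheses are stronger than those needed for weak convergence, and Example 5 shows that some strengthening is necessary. They exclude nonuniformly expanding maps, and also the dyadic map with $h(y)=y$, for which $D_\omega\equiv1$. The threshold $a=\chi\Delta/d$ is exact for the family of all finite records. For one prescribed $N$, we locate it only between $\chi\Delta/d$ and $\chi\Delta/(d-1/N)$, and we do not decide the case $da=\chi\Delta$.

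## Appendix: Two general inequalities

The first inequality is a version of the large sieve (see Montgomery, 1978) with variable amplitudes.

**Lemma 2.** *Let $J$ be a compact interval with $\Lambda|J|\ge1$. Let $(\lambda_w)$ be a finite family of real numbers, at most $M_0$ of which lie in any interval of length $\Lambda$. For $a_w\in C^1(J)$,*
$$\int_J\Big|\sum_we^{i\lambda_wy}a_w(y)\Big|^2dy\le CM_0\sum_w\int_J\big(|a_w|^2+\Lambda^{-2}|a_w'|^2\big)dy,$$
*where $C$ is an absolute constant.*

**Proof.** Reflect $a_w$ across both endpoints of $J$, and multiply by a piecewise linear cutoff that equals one on $J$ and vanishes at distance $1/\Lambda$ from it. This extends $a_w$ to $H^1(\mathbb R)$ and increases the integral on the right by at most an absolute factor.

Put $s_w(\eta)=1+(\eta+\lambda_w)^2/\Lambda^2$. Then $\sum_ws_w(\eta)^{-1}\le CM_0$, so the Cauchy-Schwarz inequality gives
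$$\Big|\sum_w\hat a_w(\eta+\lambda_w)\Big|^2\le CM_0\sum_ws_w(\eta)|\hat a_w(\eta+\lambda_w)|^2.$$
Integrate over $\eta$ and apply Plancherel's theorem. ∎

The second combines the usual coupling and relative entropy bounds.

**Lemma 3.** *Let $\varphi$ be a positive probability density. Suppose that the conditional density of $X_l$ given $X_{l+1},\dots,X_N$ is $q_l=\varphi(1+u_l)+e_l$. Suppose also that $\int\varphi u_l=0$ and $\int\varphi u_l^2\le s$ for all values of the conditioning variables, and that $E\|e_l\|_{L^1}\le s$. Then the law of $(X_1,\dots,X_N)$ is within $2\sqrt{Ns}$ of $\varphi^{\otimes N}$ in total variation.*

**Proof.** Let $\bar q_l=\varphi(1+u_l)^+/c_l$, where $c_l$ is the normalizing constant. Since $(1+u)^-\le u^2$, we have $1\le c_l\le1+s$. Using $q_l\ge0$, we obtain
$$\|q_l-\bar q_l\|_{L^1}\le\|e_l\|_{L^1}+s,\qquad\int\bar q_l^{\,2}/\varphi\le1+s.$$

Let $\bar P$ be the law generated by the kernels $\bar q_N,\dots,\bar q_1$. Coupling one coordinate at a time shows that the law of $(X_l)$ is within $Ns$ of $\bar P$.

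By Jensen's inequality, each $\bar q_l$ has relative entropy at most $\log(1+s)\le s$ with respect to $\varphi$. The chain rule and Pinsker's inequality show that $\bar P$ is within $\sqrt{Ns/2}$ of $\varphi^{\otimes N}$. This proves the assertion when $Ns\le1$, and otherwise it is trivial. ∎
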